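\documentclass[twocolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\TV}{\mathrm{TV}}

\title{Gaussian Polarization at Polynomial Speed over the Real and Complex Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the speed of polarization of continuous sources.
Ma, Yao, Yuan and Zhang showed, for inputs with an independent Gaussian component, that a typical output of the Hadamard transform is asymptotically Gaussian given the preceding outputs.
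No speed of convergence was known.
We prove that if the source has finite variance $v$ and finite Fisher information $J$, then the average relative entropy to a Gaussian decays polynomially in the blocklength.
A recursion depth of order $\log^2(vJ)$ is sufficient and, for the Hadamard transform, necessary.
We also determine all real and complex matrices that polarize every source to circularly symmetric Gaussians, assuming only a finite entropy and a logarithmic moment.
The convergence results hold for the discrete Fourier transform in bit-reversed order as well.
\end{abstract}

\section{Introduction}
\IEEEPARstart{P}{olarization} was discovered by Ar{\i}kan for the binary alphabet, where the recursive use of a $2\times2$ matrix makes almost all conditional distributions nearly deterministic or nearly uniform~\cite{arikan09}.
The convergence is polynomially fast in the blocklength $N$~\cite{gx15}, \cite{hau14}, and the same is true of every polarizing matrix over a prime field~\cite{bgnrs22}.

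Much less is known for continuous sources.
Haghighatshoar, Abbe and Telatar studied the real Hadamard transform~\cite{hat12}, and Ar{\i}kan considered the evolution of entropy under butterfly transforms of real and complex signals~\cite{arikan21}.
The closest earlier work is that of Ma, Yao, Yuan and Zhang~\cite{myyz24}.
They treated real orthogonal $2\times2$ matrices and inputs of finite variance that contain an independent Gaussian component.
They proved that along almost every path of the recursion the conditional distribution becomes Gaussian, with a variance that does not depend on the value of the conditioning.
Their rate theorem concerns normalized sums, which correspond to a single path, and so does the later finite-entropy criterion of~\cite{yyyw26}.
To our knowledge, no rate was available for the process as a whole.
Quantitative conditional limit theorems are known for random Gaussian projections~\cite{reeves17}.
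On compact connected abelian groups, Sriramu et al.\ recently obtained the rate $O((\log N)^{-1/12})$, and observed that in that setting the rate cannot in general be better than $1/\log N$~\cite{sgkw26}.

This paper makes three contributions.
First, we prove that polarization over $\R$ and $\C$ is polynomially fast for every source with finite variance $v$ and finite Fisher information $J$.
Second, we show that the worst-case depth of recursion needed by the Hadamard transform is exactly of order $\log^2(vJ)$.
Third, we find a necessary and sufficient condition for an $\ell\times\ell$ matrix to polarize every source, and prove that the discrete Fourier transform also does so.
This last result needs neither smoothness nor a finite variance, and so covers uniform and Cauchy sources.

The remaining sections are arranged in the following way.
Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:main} defines the transforms and states the theorems.
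Section~\ref{sec:vJ} describes how the variance and the Fisher information change in one step.
Section~\ref{sec:speed} proves the two results on the speed, from which Section~\ref{sec:proof} derives the general convergence theorem.
Section~\ref{sec:channel} gives an application to additive noise channels, and Section~\ref{sec:sum} concludes.
Two auxiliary lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}
Let $\K$ be $\R$ or $\C$, identified with $\R^d$ for $d=1$ or $d=2$.
A unitary matrix over $\R$ means an orthogonal matrix, and ${}^t$ denotes the transpose without conjugation.
Logarithms are natural, indices start from $0$, and $u_0^{i-1}$ stands for $(u_0,\dotsc,u_{i-1})$.
We write $\|V\|:=(\E|V|^2)^{1/2}$, and $\E[V;A]$ for the expectation of $V$ restricted to an event $A$.
The Gaussian law on $\K$ with mean $m$ and covariance matrix $aI_d$ is denoted by $\gamma_{m,a}$.
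The total variation distance, with values in $[0,1]$, is denoted by $\TV$.

\begin{definition}[Source]
A source is a pair $S=(X,Y)$, with $X$ in $\K$ and $Y$ in a standard Borel space, such that $X$ has a conditional density $f_y$ given $Y=y$ and
\begin{equation*}
\E|\log f_Y(X)|<\infty,\qquad \E\log(1+|X|)<\infty .
\end{equation*}
\end{definition}

The entropy, the entropy power and the variance of $S$ are
\begin{gather*}
h(S):=-\E\log f_Y(X),\qquad \sigma^2(S):=\frac{e^{2h(S)/d}}{2\pi e},\\
v(S):=\frac1d\inf_{m(\cdot)}\E|X-m(Y)|^2 .
\end{gather*}
The distance of $S$ from the Gaussian laws is measured by
\begin{equation*}
T(S):=\E\Bigl[\,\inf_{m\in\K}\TV\bigl(f_Y,\gamma_{m,\sigma^2(S)}\bigr)\Bigr].
\end{equation*}
Here the mean may depend on $Y$, but the variance may not.
If $v(S)<\infty$, let $m(Y)$ be the conditional mean and put $W:=X-m(Y)$.
We then also use the relative entropy
\begin{equation}\label{eq:D}
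D(S):=\E\, D\bigl(f_Y\,\big\|\,\gamma_{m(Y),v(S)}\bigr)=\frac d2\log\frac{v(S)}{\sigma^2(S)} .
\end{equation}

Suppose that almost every $f_y$ has a weak gradient of the form $\nabla f_y=-\rho(\cdot,y)f_y$.
The $\K$-valued variable $\rho:=\rho(X,Y)$ is called the score, and the Fisher information is $J(S):=\|\rho\|^2/d$.
If there is no score, $J(S):=\infty$.
When $v(S)$ and $J(S)$ are finite, integration by parts gives
\begin{equation}\label{eq:parts}
\E[\rho\mid Y]=0,\qquad \E[\rho\overline{W}]=d .
\end{equation}
Stam's isoperimetric inequality~\cite{stam59}, \cite{dct91} states that $\sigma^2J\ge1$ for a density without side information.
Together with Jensen's inequality and~\eqref{eq:D}, it yields
\begin{equation}\label{eq:sandwich}
1/J(S)\le\sigma^2(S)\le v(S).
\end{equation}
We put $\kappa(S):=v(S)J(S)$.
Thus $\kappa(S)\ge1$ and
\begin{equation}\label{eq:Dkappa}
D(S)\le(d/2)\log\kappa(S).
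\end{equation}
We shall also use that relative entropy is jointly lower semicontinuous under weak convergence~\cite{posner75}.
Consequently, mutual information is a weakly lower semicontinuous function of the joint law.

\section{Butterfly transforms and main theorems}\label{sec:main}
\subsection{The polarization process}
\begin{definition}[Basic transform]
Let $G$ be an $\ell\times\ell$ unitary matrix over $\K$.
Take independent copies $(X_j,Y_j)$, $0\le j<\ell$, of $S$, and put $U_i:=\sum_jG_{ij}X_j$.
The basic transform of $S$ by $G$ consists of the pairs
\begin{equation*}
S^{(i)}:=\bigl(U_i,(U_0^{i-1},Y_0^{\ell-1})\bigr),\qquad 0\le i<\ell .
\end{equation*}
\end{definition}

A \emph{butterfly transform} of radix $\ell\ge2$ is a family $(G_w)$ of $\ell\times\ell$ unitary matrices indexed by the finite words $w$ over $\{0,\dotsc,\ell-1\}$.
It generates the sources $S_\emptyset:=S$ and $S_{wi}:=(S_w)^{(i)}$, where the matrix $G_w$ is used at the word $w$.

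Define unitary matrices $A_n$ of size $N=\ell^n$, with rows $a_w$ indexed by the words of length $n$ in lexicographic order, by $a_\emptyset:=(1)$ and
\begin{equation}\label{eq:rows}
a_{wi}:=\bigl((G_w)_{i,0}\,a_w,\dotsc,(G_w)_{i,\ell-1}\,a_w\bigr).
\end{equation}
By induction, the $S_w$ with $|w|=n$ form the basic transform of $S$ by $A_n$, up to an invertible change of the side information.
Indeed, knowing all outputs of $A_{n+1}$ with a given prefix $w'$ of length $n$ is the same as knowing the output $w'$ of $A_n$ in each of the $\ell$ blocks.

We consider two kinds of butterfly transforms.
The \emph{Kronecker transform} of $G$ has $G_w=G$ for all $w$.
The Hadamard transform is the case $G=2^{-1/2}\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$.
The \emph{Fourier transform} has $\K=\C$, $\ell=2$ and
\begin{gather*}
G_w:=\frac1{\sqrt2}\begin{bmatrix}1&\omega_{w0}\\1&\omega_{w1}\end{bmatrix},\\
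\omega_{b_1\dotsm b_n}:=\exp\Bigl(-2\pi\mathrm{i}\,2^{-n}\sum_{j=1}^nb_j2^{j-1}\Bigr).
\end{gather*}
Here $\omega_{w1}=-\omega_{w0}$ and $\omega_{w0}^2=\omega_w$.
Splitting a polynomial into its even and odd parts shows that $A_n$ is then the unitary discrete Fourier matrix with its rows in bit-reversed order.
Its columns are also permuted, which has no effect on independent copies of a source.

Let $B_1,B_2,\dotsc$ be independent and uniform on $\{0,\dotsc,\ell-1\}$.
We write $h_n,v_n,\kappa_n,D_n,T_n$ for the values of $h,v,\kappa,D,T$ at $S_{B_1\dotsm B_n}$.
The expectation of such a quantity is its average over the $N$ outputs.

\begin{definition}[Gaussian polarization]
A butterfly transform polarizes $S$ if $\E T_n\to0$ as $n\to\infty$.
\end{definition}

\subsection{Main theorems}
\begin{definition}[Mixing matrix]
A unitary matrix $G$ is mixing over $\R$ if it is not a signed permutation matrix.
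It is mixing over $\C$ if $GG^t$ is not diagonal.
\end{definition}
As shown in Section~\ref{subsec:nec}, the complex condition says that $G$ cannot be made real by multiplying its rows by scalars.

\begin{theorem}\label{thm:main}
The Kronecker transform of a unitary matrix $G$ polarizes every source over $\K$ if and only if $G$ is mixing over $\K$.
The Fourier transform polarizes every source over $\C$.
For these polarizing transforms, the following also hold.
\begin{itemize}
\item The sequence $h_n$ converges almost surely and in $L^1$.
\item If $v(S)<\infty$, then $D_n\to0$ almost surely and in $L^1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:speed}
Consider the Kronecker transform of a mixing matrix, or the Fourier transform.
There is $c>0$, depending only on the transform, with the following property.
If $\Lambda\ge1$ and $\log\kappa(S)\le\Lambda$, then for all $n\ge0$,
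\begin{align}
\E\min\{1,\log\kappa_n\}&\le5\,e^{-cn/\Lambda^2},\label{eq:speed}\\
\E D_n&\le5\Lambda\,e^{-cn/\Lambda^2}.\label{eq:speedD}
\end{align}
\end{theorem}
Since $n=\log_\ell N$, these bounds are negative powers of the blocklength.
In view of~\eqref{eq:Dkappa}, the next theorem shows that $\Lambda^2$ in~\eqref{eq:speed} cannot be replaced by $o(\Lambda^2)$.

\begin{theorem}\label{thm:lower}
For every sufficiently large $\Lambda$ there is a real source with $\log\kappa(S)\le\Lambda$ such that, under the Hadamard transform,
\begin{equation*}
\Pr(D_n\ge\Lambda/10)\ge1/4\qquad\text{for all } n\le\Lambda^2/1250 .
\end{equation*}
\end{theorem}

\begin{remark}
Every invertible matrix is a product $LG$ with $L$ lower triangular and $G$ unitary.
The factor $L$ multiplies each $U_i$ by a nonzero scalar and adds a function of $U_0^{i-1}$.
These operations do not change $T_n$.
Hence Theorem~\ref{thm:main} decides polarization for all invertible matrices.
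\end{remark}

\section{Variance and Fisher information}\label{sec:vJ}
Both $v$ and $J$ are nonincreasing on every branch.
The underlying projection properties are classical~\cite{stam59}, \cite{carlen91}, and the two quantities were also followed along the Hadamard recursion in~\cite{myyz24}.
We need the exact amounts by which they decrease.

In the basic transform by $G$, put
\begin{equation*}
\cF_i:=\sigma(U_0^{i-1},Y_0^{\ell-1}),\qquad 0\le i\le\ell .
\end{equation*}
For a $\K$-valued function $V$ of $(X,Y)$, let $V_j$ be its value on the $j$th copy, and put $V'_i:=\sum_jG_{ij}V_j$.
If $V$ is centered, then $\|V'_i\|=\|V\|$.

\begin{lemma}\label{lem:step}
Each $S^{(i)}$ is a source, and $\sum_ih(S^{(i)})=\ell h(S)$.
If $v(S)<\infty$, then
\begin{equation}\label{eq:vdrop}
d\bigl(v(S)-v(S^{(i)})\bigr)=\bigl\|\E[W'_i\mid\cF_i]\bigr\|^2 .
\end{equation}
If $J(S)<\infty$, then $\E[\rho'_i\mid\cF_i]=0$ and
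\begin{equation}\label{eq:Jdrop}
d\bigl(J(S)-J(S^{(i)})\bigr)=\bigl\|\rho'_i-\E[\rho'_i\mid\cF_{i+1}]\bigr\|^2 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
The variable $U_i$ has a logarithmic moment and a conditional density $g_i$ given $\cF_i$.
Let $q$ be the density proportional to $(1+|u|)^{-3}$.
Since $-\log g_i\le-\log q+q/g_i$, the positive part of $-\log g_i(U_i)$ is integrable.
Since $G$ preserves volume,
\begin{equation*}
\sum_i\log g_i(U_i)=\sum_j\log f_{Y_j}(X_j).
\end{equation*}
The right-hand side is integrable, and therefore so is each term on the left.
This proves the first two assertions.

The difference $U_i-W'_i$ is $\cF_0$-measurable.
Hence $d\,v(S^{(i)})=\|W'_i-\E[W'_i\mid\cF_i]\|^2$, which gives~\eqref{eq:vdrop}.

Let $g$ be the joint density of $U_0^{\ell-1}$ given $Y_0^{\ell-1}$.
Its weak gradient in the variable $u_i$ is $-\rho'_ig$, because $G$ acts orthogonally on $\R^{d\ell}$.
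Integrate out $u_{i+1},\dotsc,u_{\ell-1}$ and fix $u_0^{i-1}$.
By Fubini's theorem, $S^{(i)}$ has the score $\E[\rho'_i\mid\cF_{i+1}]$.
This gives~\eqref{eq:Jdrop}.
Finally, a score has conditional mean zero given the side information, so that $\E[\rho'_i\mid\cF_i]=0$.
\end{IEEEproof}

Thus $h_n$ is a martingale, and $v_n$ and $\kappa_n$ are nonincreasing along every path.
The lemma applies to unitary matrices of any size, and in particular to $A_n$.

\section{Speed of polarization}\label{sec:speed}
\subsection{Sketch}
The main step shows that, within a bounded number of levels, either $\kappa-1$ shrinks by a constant factor or $h$ moves by a constant amount.
The constants do not depend on the source.

Suppose that $\kappa-1$ hardly shrinks, and let $R$ be the normalized component of the score orthogonal to $W$.
By~\eqref{eq:Jdrop}, a long weighted sum of copies of $R$ is almost a function of the corresponding sum of copies of $W$ and the side information.
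On the other hand, the two sums converge in law to independent Gaussians.
A single sum in $\K$ therefore determines a Gaussian vector in $\K^2$, and its entropy must grow under addition at twice the rate that the normalization compensates.
This forces $h$ to move.
The entropy gain of discrete variables under addition~\cite{tao10}, \cite{hat12} is a related effect.

\subsection{Contraction or entropy jump}
\begin{definition}
Let $0<\theta<1/2$.
A butterfly transform is $\theta$-regular if
\begin{itemize}
\item[(r1)] every nonzero entry of every $G_w$ has modulus in $[\theta,1-\theta]$;
\item[(r2)] in the case $\K=\C$, some off-diagonal entry of $G_\emptyset G_\emptyset^t$ has modulus at least $\theta$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:dich}
For every $\ell$ and $\theta$ there are $k\in\mathbb{N}$ and $c\in(0,1)$ with the following property.
For every $\theta$-regular transform of radix $\ell$ and every source with $1<\kappa(S)<\infty$, some word $w$ with $|w|\le k$ satisfies
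\begin{equation}\label{eq:dich}
\begin{gathered}
\kappa(S_w)-1\le(1-c)(\kappa(S)-1)\\
\text{or}\qquad |h(S_w)-h(S)|\ge c .
\end{gathered}
\end{equation}
\end{proposition}

The proof uses two lemmas.
The first one replaces a moment assumption.
Its hypothesis is an approximate form of the zero-regression condition by which Kagan, Linnik and Rao characterized the Gaussian law~\cite{klr65}.

\begin{lemma}\label{lem:tail}
Let $A$ be an $m\times m$ unitary matrix whose last row has at least three entries of modulus at least $\beta>0$.
Let $V_0,\dotsc,V_{m-1}$ be i.i.d.\ and centered with $\|V_0\|^2=d$, and put $V'_i:=\sum_jA_{ij}V_j$.
Suppose that a $\sigma$-field $\cF$ and $\delta\in(0,1]$ satisfy
\begin{align*}
\bigl\|V'_i-\E[V'_i\mid\cF]\bigr\|^2&\le d\delta\qquad(i<m-1),\\
\bigl\|\E[V'_{m-1}\mid\cF]\bigr\|^2&\le d\delta .
\end{align*}
Then, with $C$ depending only on $m$ and $\beta$,
\begin{equation*}
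\E\bigl[|V_0|^2;|V_0|>L\bigr]\le C\bigl(L^{-1/3}+\sqrt\delta\bigr)\qquad(L>0).
\end{equation*}
\end{lemma}

\begin{lemma}\label{lem:clt}
For each $k$, let $(a_j)$ be a finite unit vector over $\K$, and let $(Z_j,Y_j)$ be i.i.d.\ pairs with $Z_j\in\K^2$ and $\E[Z_j\mid Y_j]=0$.
Suppose that, as $k\to\infty$, $\max_j|a_j|\to0$, the real covariance matrix of $Z_0$ tends to $I_{2d}$, and
\begin{equation*}
\lim_{L\to\infty}\limsup_{k\to\infty}\E\bigl[|Z_0|^2;|Z_0|>L\bigr]=0 .
\end{equation*}
Then the conditional law of $\sum_ja_jZ_j$ given $(Y_j)$ converges weakly, in probability, to the standard Gaussian law on $\R^{2d}$.
\end{lemma}
These lemmas are proved in Appendices~\ref{app:tail} and~\ref{app:clt}.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:dich}]
Suppose that the proposition is false.
Then for each $k\ge2$, with $\delta:=1/k$, there are a $\theta$-regular transform and a source $S$ with $1<\kappa(S)<\infty$ such that
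\begin{align}
\kappa(S_w)-1&>(1-\delta)(\kappa(S)-1),\label{eq:nocontr}\\
|h(S_w)-h(S)|&<\delta\label{eq:nojump}
\end{align}
for all $|w|\le k+1$.
The dependence on $k$ is suppressed in the notation, and $C$ denotes constants depending only on $\ell$ and $\theta$.

\emph{Step 1: The normalized score.}
Rescale $X$ so that $v(S)=1$.
This preserves~\eqref{eq:nocontr} and~\eqref{eq:nojump}.
Put
\begin{equation*}
J:=J(S),\qquad \varepsilon:=J-1>0,\qquad R:=\frac{\rho-W}{\sqrt\varepsilon}.
\end{equation*}
By~\eqref{eq:parts}, the vector $Z:=(W,R)$ satisfies $\E[Z\mid Y]=0$ and
\begin{equation}\label{eq:herm}
\|W\|^2=\|R\|^2=d,\qquad \E[R\overline W]=0 .
\end{equation}
Inequality~\eqref{eq:nocontr} reads $v(S_w)J(S_w)>J-\delta\varepsilon$.
Since $v(S_w)\le1$ and $J(S_w)\le J$, it follows that
\begin{equation}\label{eq:drops}
J-J(S_w)<\delta\varepsilon,\qquad 1-v(S_w)<\delta\varepsilon/J .
\end{equation}

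Apply Lemma~\ref{lem:step} to $A_n$ for any $n\le k+1$.
We claim that for $V\in\{W,R\}$ and every row $i$,
\begin{align}
\bigl\|\E[V'_i\mid\cF_i]\bigr\|^2&\le d\delta,\label{eq:a}\\
\bigl\|V'_i-\E[V'_i\mid\cF_{i+1}]\bigr\|^2&\le d\delta.\label{eq:b}
\end{align}
For $V=W$, the bound~\eqref{eq:a} follows from~\eqref{eq:vdrop}, \eqref{eq:drops} and $\varepsilon<J$.
The left-hand side of~\eqref{eq:b} is zero, because $W'_i$ is $\cF_{i+1}$-measurable.
For $V=R$, we have
\begin{align*}
\sqrt\varepsilon\,\E[R'_i\mid\cF_i]&=-\E[W'_i\mid\cF_i],\\
\sqrt\varepsilon\,\bigl(R'_i-\E[R'_i\mid\cF_{i+1}]\bigr)&=\rho'_i-\E[\rho'_i\mid\cF_{i+1}].
\end{align*}
Both bounds now follow from~\eqref{eq:vdrop}, \eqref{eq:Jdrop}, \eqref{eq:drops} and $J\ge1$.
The size of $\varepsilon$ plays no further role.

\emph{Step 2: Tails and covariance.}
By (r1), every row of every $G_w$ has at least two nonzero entries.
The last row of $A_2$ therefore has at least four entries of modulus at least $\theta^2$.
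By~\eqref{eq:a} and~\eqref{eq:b}, Lemma~\ref{lem:tail} applies to both $W$ and $R$, with $A=A_2$ and $\cF=\cF_{\ell^2-1}$.
Hence
\begin{equation}\label{eq:UI}
\E\bigl[|Z|^2;|Z|>L\bigr]\le C\bigl(L^{-1/3}+\sqrt\delta\bigr).
\end{equation}

If $\K=\R$, the covariance matrix of $Z$ is $I_2$ by~\eqref{eq:herm}.
If $\K=\C$, use the matrix $A_1=G_\emptyset$, and choose $i<j$ with $|(G_\emptyset G_\emptyset^t)_{ij}|\ge\theta$.
For $V,\tilde V\in\{W,R\}$, independence gives
\begin{equation*}
\E[V'_i\tilde V'_j]=(G_\emptyset G_\emptyset^t)_{ij}\,\E[V\tilde V].
\end{equation*}
Since $\cF_{i+1}\subseteq\cF_j$, the left-hand side has modulus at most $2d\sqrt\delta$ by~\eqref{eq:a} and~\eqref{eq:b}.
Thus $\E[W^2]$, $\E[WR]$ and $\E[R^2]$ tend to zero.
Together with~\eqref{eq:herm}, this shows that the real covariance matrix of $Z$ tends to $I_4$.

\emph{Step 3: A Gaussian limit.}
Let $0^k$ be the word of $k$ zeros, and let $(\alpha_0,\dotsc,\alpha_{\ell-1})$ be the first row of $G_{0^k}$.
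After renumbering the blocks and passing to a subsequence, we may assume that this row converges and that $\theta\le|\alpha_0|\le1-\theta$.
Denote the limit of $\alpha_0$ by $\alpha$.

Take $\ell$ independent blocks, each of $\ell^k$ copies of $S$, and let $\mathbf Y$ be all their side information.
Let $Z^{[j]}$ be the sum of the copies of $Z$ in block $j$, weighted by the first row of $A_k$.
The weights have modulus at most $(1-\theta)^k$.
By Step~2, Lemma~\ref{lem:clt} applies to each $Z^{[j]}$.
Put
\begin{gather*}
Q:=\sum_{j\ge1}\alpha_jZ^{[j]},\qquad P=(P_W,P_R):=\alpha_0Z^{[0]}+Q,\\
\hat P:=\bigl(P_W,\ \E[P_R\mid P_W,\mathbf Y]\bigr).
\end{gather*}
By~\eqref{eq:rows}, $P$ is the vector $(W'_0,R'_0)$ for the matrix $A_{k+1}$, and $\sigma(P_W,\mathbf Y)$ is the corresponding $\cF_1$.
Hence $\|\hat P-P\|^2\le d\delta$ by~\eqref{eq:b}.

The blocks are conditionally independent given $\mathbf Y$.
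The conditional law of $(\hat P,Q)$ therefore converges weakly, in probability, to the law of $(\Gamma+\Gamma',\Gamma')$.
Here $\Gamma$ and $\Gamma'$ are independent centered Gaussians with covariance matrices $|\alpha|^2I_{2d}$ and $(1-|\alpha|^2)I_{2d}$.
Realize all $k$ on one probability space, and pass to a subsequence along which the convergence is almost sure.
Lower semicontinuity and Fatou's lemma give
\begin{align}
\liminf_{k\to\infty}I(\hat P;Q\mid\mathbf Y)&\ge I(\Gamma+\Gamma';\Gamma')\nonumber\\
&=2d\log(1/|\alpha|).\label{eq:Ilower}
\end{align}

\emph{Step 4: The contradiction.}
The vector $\hat P$ is a function of $(P_W,\mathbf Y)$.
Given $(Q,\mathbf Y)$, the variable $P_W$ is a translate of $\alpha_0$ times the first component of $Z^{[0]}$, and block $0$ is independent of the other blocks.
By data processing and~\eqref{eq:nojump},
\begin{align*}
I(\hat P;Q\mid\mathbf Y)&\le h(P_W\mid\mathbf Y)-h(P_W\mid Q,\mathbf Y)\\
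&=h(S_{0^{k+1}})-h(S_{0^k})+d\log(1/|\alpha_0|)\\
&\le d\log(1/|\alpha_0|)+2\delta .
\end{align*}
Since $\theta\le|\alpha|\le1-\theta$, this contradicts~\eqref{eq:Ilower}.
\end{IEEEproof}

\begin{corollary}\label{cor:dich}
For each transform in Theorem~\ref{thm:speed} there are $k\ge1$ and $c_0\in(0,1)$ with the following property.
For every source $S$ and every word $u$ with $1<\kappa(S_u)<\infty$, some word $w$ of length exactly $k$ satisfies
\begin{gather*}
\kappa(S_{uw})-1\le(1-c_0)(\kappa(S_u)-1)\\
\text{or}\qquad|h(S_{uw})-h(S_u)|\ge c_0 .
\end{gather*}
\end{corollary}
\begin{IEEEproof}
It suffices to find a word of length at most $k$.
Indeed, the first alternative passes to every child of a word.
The second passes to at least one child, because $h$ is the average of its values at the children.

Let $G$ be mixing.
If a row of $G$ has only one nonzero entry, then unitarity forces the rest of that column to vanish.
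Delete all such rows and columns.
The remaining matrix $\tilde G$ is nonempty and unitary, and each of its rows has at least two nonzero entries.
Over $\C$, the matrix $\tilde G\tilde G^t$ retains all nonzero off-diagonal entries of $GG^t$.
The Kronecker transform of $\tilde G$ is therefore $\theta$-regular for some $\theta$.
Along words in the retained letters, the sources generated by $G$ and by $\tilde G$ differ only by independent side information, which does not affect $h$, $v$ or $J$.
So Proposition~\ref{prop:dich} can be applied to $\tilde G$ and $S_u$.

For the Fourier transform, (r1) holds with $\theta=1/4$.
The off-diagonal entry of $G_wG_w^t$ is $(1-\omega_w)/2$.
Since $\omega_{u0}=-\omega_{u1}$, this entry has modulus at least $1/2$ at one child $u'$ of $u$.
If $\kappa(S_{u'})=1$, the first alternative holds at $u'$.
Otherwise apply Proposition~\ref{prop:dich} to $S_{u'}$ and the family $(G_{u'w})_w$.
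A contraction relative to $u'$ is also a contraction relative to $u$.
An entropy difference of at least $c$ between $u'$ and $u'w$ implies that one of them differs from $u$ by at least $c/2$.
\end{IEEEproof}

\subsection{The upper bound}
As for finite alphabets~\cite{gx15}, \cite{hau14}, \cite{bgnrs22}, we turn the local statement into exponential decay by means of a potential function.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:speed}]
Put $t_n:=\log\kappa_n\in[0,\Lambda]$.
By~\eqref{eq:sandwich} and Lemma~\ref{lem:step}, every $\sigma^2(S_w)$ lies in $[1/J(S),v(S)]$.
Hence $|h_n-h_0|\le\Lambda$.
Define
\begin{equation*}
\varphi_n:=\min\{1,t_n\}+\frac{t_n}\Lambda,\qquad \psi_n:=2\Lambda^2-(h_n-h_0)^2 .
\end{equation*}
Then $\varphi_n$ is nonincreasing, $\varphi_n\le2\min\{1,t_n\}$, and $\Lambda^2\le\psi_n\le2\Lambda^2$.

Take $k$ and $c_0$ from Corollary~\ref{cor:dich}, and let $\E_n$ denote expectation given $B_1,\dotsc,B_n$.
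Since $h_n$ is a martingale, $\E_n\psi_{n+k}=\psi_n-\E_n(h_{n+k}-h_n)^2$.
Therefore
\begin{align}
\E_n[\varphi_{n+k}\psi_{n+k}]\le{}&\varphi_n\psi_n-\varphi_n\E_n(h_{n+k}-h_n)^2\nonumber\\
&-\Lambda^2\,\E_n[\varphi_n-\varphi_{n+k}].\label{eq:potential}
\end{align}
Suppose that $t_n>0$.
The word given by Corollary~\ref{cor:dich} has conditional probability $\ell^{-k}$.
If it satisfies the first alternative, then on that word
\begin{equation*}
t_n-t_{n+k}\ge c_0(1-e^{-t_n})\ge\frac{c_0}2\min\{1,t_n\},
\end{equation*}
so that $\varphi_n-\varphi_{n+k}\ge c_0\varphi_n/(4\Lambda)$.
If it satisfies the second, then $(h_{n+k}-h_n)^2\ge c_0^2$ on that word.
In both cases the terms subtracted in~\eqref{eq:potential} add up to at least $\ell^{-k}c_0^2\varphi_n/4$.
With $c_1:=\ell^{-k}c_0^2/8$, we obtain
\begin{equation*}
\E_n[\varphi_{n+k}\psi_{n+k}]\le(1-c_1/\Lambda^2)\,\varphi_n\psi_n .
\end{equation*}
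This also holds when $t_n=0$, since both sides then vanish.

Iterating, and using $\varphi_0\psi_0\le4\Lambda^2$ and the monotonicity of $\varphi_n$, we find
\begin{equation*}
\E\varphi_n\le4\,e^{-c_1\lfloor n/k\rfloor/\Lambda^2}\le5\,e^{-c_1n/(k\Lambda^2)} .
\end{equation*}
This proves~\eqref{eq:speed} with $c=c_1/k$.
Since $D_n\le t_n\le\Lambda\min\{1,t_n\}$ by~\eqref{eq:Dkappa}, it also proves~\eqref{eq:speedD}.
\end{IEEEproof}

\subsection{The lower bound}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Put $L:=\Lambda/5$ and $s:=e^{-L}$.
Let $X$ and $\Gamma$ be independent standard Gaussians, and let
\begin{equation*}
Y:=(X+s^2\Gamma)\bmod s,\qquad S:=(X,Y).
\end{equation*}
The source $(X,X+s^2\Gamma)$ has Fisher information $1+s^{-4}$.
Discarding side information replaces a score by a conditional expectation of it.
Hence $J(S)\le1+s^{-4}$.
Since $v(S)\le1$, we have $\log\kappa(S)\le\Lambda$ for large $\Lambda$.

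We first show that $h_n$ is often small.
The density of $Y$ is a periodized unimodal density, and is at most $1/s+(2\pi)^{-1/2}\le2/s$.
Also $h(Y\mid X)\le h(s^2\Gamma)$.
Thus
\begin{equation*}
h(S)=h(X)-h(Y)+h(Y\mid X)\le-L+C
\end{equation*}
for an absolute constant $C$.
By~\eqref{eq:sandwich} and Lemma~\ref{lem:step}, $h_n\ge-2L$.
Markov's inequality applied to $h_n+2L$ gives, for large $L$ and all $n$,
\begin{equation}\label{eq:hsmall}
\Pr(h_n\le-L/2)\ge1-\frac{L+C}{3L/2}\ge0.3 .
\end{equation}

We next show that $v_n$ stays large.
Apply the same recursion to the pair $(X,X\bmod s)$, whose conditional laws are discrete.
Denote its variances by $v^\circ_n$ and its discrete conditional entropies by $H_n$.
Since $Y$ is a function of $X\bmod s$ and independent noise, $v_n\ge v_n^\circ$.
The proof of~\eqref{eq:vdrop} does not use densities, so $v_n^\circ\le1$.

At level $n$, each conditional law of the discrete pair is supported on a coset of $s_n\mathbb{Z}$, where $s_0=s$ and
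\begin{equation*}
s_{n+1}=\begin{cases}s_n/\sqrt2,&B_{n+1}=0,\\ \sqrt2\,s_n,&B_{n+1}=1.\end{cases}
\end{equation*}
This follows from $U_0=(X_0+X_1)/\sqrt2$ and $U_1=\sqrt2X_0-U_0$.
By the chain rule, $M_n:=H_n+\log s_n$ is a martingale.
It starts from
\begin{equation*}
M_0=h(X)-h(X\bmod s)+\log s\ge\tfrac12\log(2\pi e).
\end{equation*}
Adding an independent uniform variable on an interval of length $s_n$, and using the Gaussian upper bound on entropy, gives
\begin{equation}\label{eq:dither}
M_n\le\tfrac12\log\bigl(2\pi e(v_n^\circ+s_n^2/12)\bigr).
\end{equation}

Let $\tau$ be the first time at which $s_n>\sqrt s$.
The random walk $\log s_n$ has steps $\pm(\log2)/2$.
For $n\le L^2/50=\Lambda^2/1250$, Kolmogorov's inequality gives
\begin{equation*}
\Pr(\tau\le n)\le n(\log2)^2/L^2\le0.01 .
\end{equation*}
Since $s_{n\wedge\tau}^2\le2s$, the variable
$\frac12\log(2\pi e(1+s/6))-M_{n\wedge\tau}$
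is nonnegative by~\eqref{eq:dither}.
Its mean is at most $s/12$, so it is at most $1/2$ except with probability $s/6$.
On this event, if also $\tau>n$, then~\eqref{eq:dither} gives $v_n^\circ\ge e^{-1}-s/12\ge1/3$.

Combining this with~\eqref{eq:hsmall}, we see that with probability at least $0.29-s/6\ge1/4$,
\begin{equation*}
D_n=\tfrac12\log(2\pi e\,v_n)-h_n\ge L/2=\Lambda/10 .
\end{equation*}
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsection{Necessity}\label{subsec:nec}
If $G$ is a real signed permutation matrix, then $T_n=T(S)$ for all $n$.
So a uniform variable without side information is not polarized.

Let $\K=\C$ and suppose that $GG^t$ is diagonal.
This matrix is unitary, so it equals $\Omega^2$ for a diagonal unitary $\Omega$.
Then $O:=\Omega^{-1}G$ satisfies $O^t=O^{-1}=\overline O^{\,t}$, and hence is real.
Conversely, $GG^t$ is diagonal whenever the rows of $G$ are scalar multiples of real vectors.

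A matrix defined over a subfield acts separately on the coordinates over that subfield.
This is the obstruction used for finite fields by Mori and Tanaka~\cite{mt14}.
Here, let $X$ have independent centered Gaussian real and imaginary parts with different positive variances, and take no side information.
The matrix $O$ preserves the joint law of $\ell$ independent copies of $X$.
By induction, the conditional law of every $S_w$ is the law of $X$ multiplied by a number of modulus one.
Thus $T_n=T(S)>0$ for all $n$.

\subsection{Sufficiency for finite variance}
Consider a transform as in Theorem~\ref{thm:speed}, and let $v(S)<\infty$.
For $t>0$, put $S^{[t]}:=(X+t\Gamma,Y)$, where $\Gamma$ has the law $\gamma_{0,1}$ and is independent of $(X,Y)$.
This is a source with variance $v(S)+t^2$.
Its score is $\E[\Gamma/t\mid X+t\Gamma,Y]$, so that
\begin{equation*}
\kappa(S^{[t]})\le1+v(S)/t^2 .
\end{equation*}

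Revealing all copies of $\Gamma$ turns the problem of estimating an output for $S^{[t]}$ into the same problem for $S$.
Hence $v(S_w)\le v(S^{[t]}_w)$ for every $w$.
Let $D_n^{[t]}$ be the process $D_n$ started from $S^{[t]}$.
By~\eqref{eq:D} and the martingale property of the entropy,
\begin{equation}\label{eq:smooth}
\E D_n\le\E D_n^{[t]}+h(S^{[t]})-h(S).
\end{equation}
The first term on the right tends to zero by Theorem~\ref{thm:speed}.
Lower semicontinuity and Fatou's lemma give $\liminf_{t\to0}D(S^{[t]})\ge D(S)$.
By~\eqref{eq:D}, this means that $\limsup_{t\to0}h(S^{[t]})\le h(S)$.
Letting $n\to\infty$ and then $t\to0$ in~\eqref{eq:smooth}, we obtain $\E D_n\to0$.

The process $D_n=(d/2)\log(2\pi e\,v_n)-h_n$ is a nonnegative supermartingale.
It therefore converges to zero almost surely as well.
The sequence $\log v_n$ is nonincreasing, and its mean is at least $\log\sigma^2(S)$.
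Hence it converges in $L^1$, and so does $h_n$.

\begin{remark}
Inequality~\eqref{eq:smooth} also gives rates when $J(S)=\infty$.
If $h(S^{[t]})-h(S)=O(t^a)$ for some $a>0$, then the choice $t=\exp(-n^{1/3})$ yields $\E D_n=O(\exp(-c'n^{1/3}))$ for some $c'>0$.
\end{remark}

\subsection{Sufficiency in general}
Let $S$ be an arbitrary source.
For $M\ge1$, let $\Theta\in\mathbb{Z}^d$ be obtained by rounding each real coordinate of $X/M$ to a nearest integer.
Then $|\Theta|\le|X|+1$, and $\Theta=0$ if $|X|<M/2$.
Compare the law of $\Theta$ on the event $\{\Theta\ne0\}$ with the distribution proportional to $(1+|z|)^{-3}$ on $\mathbb{Z}^d$.
This gives
\begin{equation*}
H(\Theta)\le H(1_{\{\Theta\ne0\}})+C\,\E\bigl[\log(2+|X|);|X|\ge M/2\bigr]
\end{equation*}
with an absolute constant $C$.
The right-hand side tends to zero as $M\to\infty$.
Given $\eta>0$, fix $M$ with $H(\Theta)\le\eta$.

The pair $\tilde S:=(X,(Y,\Theta))$ is a source with $v(\tilde S)\le M^2/4$ and $h(S)-h(\tilde S)=H(\Theta\mid Y)\le\eta$.
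We mark its processes with a tilde.
The source $\tilde S_w$ is $S_w$ with the copies of $\Theta$ added to the side information.
Therefore $\Delta_n:=h_n-\tilde h_n$ is the expected relative entropy between the conditional laws with and without these copies.
In particular,
\begin{equation*}
\Delta_n\ge0,\qquad\E\Delta_n\le\eta .
\end{equation*}
By the previous subsection, $\tilde h_n$ converges in $L^1$.
Since $\eta$ is arbitrary, the martingale $h_n$ is Cauchy in $L^1$.
It therefore converges in $L^1$ and almost surely.

It remains to bound $T_n$.
For $a\le b$, the density of $\gamma_{m,b}$ is at least $(a/b)^{d/2}$ times that of $\gamma_{m,a}$.
Hence
\begin{equation*}
\TV(\gamma_{m,a},\gamma_{m,b})\le(d/2)|\log(a/b)| .
\end{equation*}
Moreover, for $w=B_1\dotsm B_n$,
\begin{equation*}
\frac d2\log\frac{v(\tilde S_w)}{\sigma^2(S_w)}=\tilde D_n-\Delta_n .
\end{equation*}
Pass from the conditional law of $S_w$ to that of $\tilde S_w$, then to the Gaussian in the definition of $D(\tilde S_w)$, and finally change its variance to $\sigma^2(S_w)$.
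The triangle inequality and Pinsker's inequality give
\begin{equation*}
T_n\le\sqrt{\Delta_n/2}+\sqrt{\tilde D_n/2}+\tilde D_n+\Delta_n .
\end{equation*}
Since $\E\tilde D_n\to0$, we have $\limsup_n\E T_n\le\sqrt{\eta/2}+\eta$.
Letting $\eta\to0$ finishes the proof of Theorem~\ref{thm:main}.

\section{Prediction errors and additive noise channels}\label{sec:channel}
For a real Gaussian vector, the geometric mean of the successive mean-square prediction errors equals the entropy power.
By~\eqref{eq:D} and Theorem~\ref{thm:main}, the transforms above restore this identity asymptotically for every source of finite variance.

\begin{corollary}\label{cor:pred}
For a transform as in Theorem~\ref{thm:speed} and a source with $v(S)<\infty$,
\begin{equation*}
\Bigl(\prod_{|w|=n}v(S_w)\Bigr)^{1/N}=\sigma^2(S)\,e^{2\E D_n/d}\longrightarrow\sigma^2(S).
\end{equation*}
If also $J(S)<\infty$, the error is $O(N^{-a})$ for some $a>0$.
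\end{corollary}

Consider a memoryless channel with additive noise $X$ and input power $E_{\mathrm s}$ per real dimension.
Let $S$ be the source $X$ without side information, and assume $v(S)<\infty$.
Lapidoth showed that Gaussian codebooks with nearest neighbor decoding achieve the rate $(d/2)\log(1+E_{\mathrm s}/v)$ under i.i.d.\ noise of power $v$ per real dimension that is independent of the input, whatever its distribution~\cite{lapidoth96}.
For non-Gaussian noise this is smaller than Shannon's entropy power bound $(d/2)\log(1+E_{\mathrm s}/\sigma^2(S))$~\cite{shannon48}.

Now take $N$ independent Gaussian codebooks.
At each time, apply $A_n^{-1}$ to the vector of their symbols, and apply $A_n$ at the receiver.
For the Fourier transform this is orthogonal frequency-division multiplexing.
Decode the codewords in lexicographic order of $w$.
Once the earlier codewords are correct, the earlier noise coefficients are known, and the conditional mean of the next one can be subtracted.
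The remaining noise is i.i.d.\ in time, is independent of the codeword, and has power $v(S_w)$.

Nearest neighbor decoding of each codeword therefore achieves
\begin{equation*}
\frac1N\sum_{|w|=n}\frac d2\log\Bigl(1+\frac{E_{\mathrm s}}{v(S_w)}\Bigr)
\ge\frac d2\log\Bigl(1+\frac{E_{\mathrm s}}{\sigma^2(S)}\Bigr)-\E D_n
\end{equation*}
nats per channel use.
The inequality follows from Corollary~\ref{cor:pred} and the convexity of $x\mapsto\log(1+E_{\mathrm s}e^{-x})$.
Thus decision feedback between the subcarriers lets Euclidean decoders reach the entropy power bound as $N\to\infty$.
When the noise has finite Fisher information, the loss is polynomially small in the number of subcarriers.

\section{Summary}\label{sec:sum}
Mixing matrices over $\R$ and $\C$, and the discrete Fourier transform, polarize every source with finite entropy and a logarithmic moment to Gaussians.
No other unitary matrix has this property.
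For finite variance and Fisher information, the convergence is polynomial in the blocklength, and the depth required is at most of order $\log^2(vJ)$.
This order is attained by the Hadamard transform.
The constant $c$ in Theorem~\ref{thm:speed} comes from a limiting argument and is not given numerically, and we do not claim a matching lower bound for other matrices.

\appendices

\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}
Let $(b_j)$ be the last row of $A$, with the columns numbered so that $|b_0|,|b_1|,|b_2|\ge\beta$.
Constants $C$ depend only on $m$ and $\beta$.
Put $\xi_j:=V_j/\overline{b_j}$ for $j=0,1,2$.
Since $V_j=\sum_i\overline{A_{ij}}V'_i$, the coefficient of $V'_{m-1}$ in each $\xi_j$ is one.
The differences $\xi_0-\xi_1$ and $\xi_0-\xi_2$ are therefore linear combinations of $V'_0,\dotsc,V'_{m-2}$, with coefficients of modulus at most $2/\beta$.

Let $p$ denote either the real part or the imaginary part.
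Put $x_j:=p(\xi_j)$, and let $\mu$ be the median of $x_0,x_1,x_2$.
Define
\begin{gather*}
\tau_L(x):=\operatorname{sign}(x)\max\{|x|-L,0\},\\
\Phi:=\tau_L(x_0-\mu).
\end{gather*}
The number $x_0-\mu$ is the median of $0$, $x_0-x_1$ and $x_0-x_2$.
Hence $\Phi$ is a $C$-Lipschitz function of $(V'_0,\dotsc,V'_{m-2})$ that vanishes at the origin.
Replacing each argument by its conditional expectation gives an $\cF$-measurable $\hat\Phi$ with $\|\hat\Phi\|\le C$ and $\|\Phi-\hat\Phi\|\le C\sqrt\delta$.
By the hypothesis on $V'_{m-1}$,
\begin{equation}\label{eq:corr}
\bigl|\E[p(V'_{m-1})\Phi]\bigr|\le C\sqrt\delta .
\end{equation}

If $|\mu|>t$, then at least two of the independent variables $|x_j|$ exceed $t$.
Chebyshev's inequality gives $\Pr(|\mu|>t)\le Ct^{-4}$, and so $\E|\mu|^3\le C$.
We have $|\Phi-\tau_L(x_0)|\le|\mu|$, and this difference vanishes when $|x_0|+|\mu|\le L$.
By H\"older's inequality,
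\begin{align}
\|\Phi-\tau_L(x_0)\|&\le(\E|\mu|^3)^{1/3}\Pr(|x_0|+|\mu|>L)^{1/6}\nonumber\\
&\le CL^{-1/3}.\label{eq:median}
\end{align}

Finally, $V'_{m-1}=|b_0|^2\xi_0+\sum_{j\ge1}b_jV_j$, and the last sum is centered and independent of $x_0$.
Therefore
\begin{align*}
\E[p(V'_{m-1})\tau_L(x_0)]&=|b_0|^2\,\E[x_0\tau_L(x_0)]\\
&\ge\frac{\beta^2}2\,\E\bigl[x_0^2;|x_0|>2L\bigr].
\end{align*}
Together with~\eqref{eq:corr} and~\eqref{eq:median}, this gives
\begin{equation*}
\E\bigl[x_0^2;|x_0|>2L\bigr]\le C\bigl(L^{-1/3}+\sqrt\delta\bigr)
\end{equation*}
for both choices of $p$.
Since $|V_0|\le2\max\{|\operatorname{Re}\xi_0|,|\operatorname{Im}\xi_0|\}$, the lemma follows after replacing $L$ by $L/4$.

\section{Proof of Lemma~\ref{lem:clt}}\label{app:clt}
Regard $\zeta_j:=a_jZ_j$ as a column vector in $\R^{2d}$.
Given $(Y_j)$, these vectors are independent and centered.
The conditional covariance matrix of their sum is
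\begin{equation*}
\Sigma:=\sum_j\E[\zeta_j\zeta_j^t\mid Y_j].
\end{equation*}
Multiplication by a scalar of modulus one is orthogonal on $\R^{2d}$, and $\sum_j|a_j|^2=1$.
Hence $\E\Sigma\to I_{2d}$.

Split each conditional expectation in $\Sigma$ according to whether $|Z_j|\le L$.
In any fixed entry, the bounded parts have a sum of variance at most $L^4\max_j|a_j|^2$.
The other parts have a sum of $L^1$ norm at most $\E[|Z_0|^2;|Z_0|>L]$.
Letting $k\to\infty$ and then $L\to\infty$ shows that $\Sigma\to I_{2d}$ in $L^1$.

For $\eta>0$, the conditional Lindeberg sum
\begin{equation*}
\sum_j\E\bigl[|\zeta_j|^2\,1_{\{|\zeta_j|>\eta\}}\bigm| Y_j\bigr]
\end{equation*}
has expectation at most $\E[|Z_0|^2;|Z_0|>\eta/\max_j|a_j|]$, which tends to zero.

Realize all $k$ on one probability space.
Every subsequence has a further subsequence along which, almost surely, $\Sigma\to I_{2d}$ and the Lindeberg sums tend to zero for all rational $\eta>0$.
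Along it, the Lindeberg--Feller theorem gives almost sure weak convergence of the conditional laws to the standard Gaussian law.
This proves the lemma.

\end{document}
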